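# N=8 supergravity has $E_{7(7)}$ invariant deformations to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** N=8 supergravity has candidate counterterms that are invariant on shell under local supersymmetry and under the duality group $E_{7(7)}$. It has been disputed whether any of them is the first term of an action that keeps both symmetries exactly, and the absence of such actions has been proposed as a reason for ultraviolet finiteness. We prove that they exist. Every duality invariant full superspace integral extends to a local, Lorentz invariant formal power series that solves the Batalin–Vilkovisky master equation and the Noether–Gaillard–Zumino identity. We then prove that there is exactly one invariant seven-loop counterterm up to scale, and that it is the superspace integral of the constant 1. Hence $D^8R^4$ extends to all orders. So does every counterterm of dimension greater than 92. This second step is a Hartogs extension theorem in the space of supersymmetry ghosts, proved with minimal models and Kostant's theorem. It disagrees with a published claim that the volume of N=8 superspace vanishes.

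## 1 Introduction

Four-dimensional N=8 supergravity [1, 2] has two symmetries that are hard to make manifest. Local supersymmetry closes only on shell. The group $E_{7(7)}$ mixes electric and magnetic field strengths, and invariance under it is a nonlinear condition on the action, the Noether–Gaillard–Zumino (NGZ) identity [3]. A candidate $L$-loop counterterm is a local functional of dimension $2L+2$ that has both symmetries on shell. Full superspace integrals provide examples from eight loops on [4, 5]. There are none below seven loops, and at seven loops the only candidate begins with $D^8R^4$ [6]. A nonlinear version of it was proposed in [7].

On-shell invariance is a first-order condition. The open problem is whether there is a nontrivial series
$$S_g=S_0+gS_1+g^2S_2+\cdots$$
with exact local supersymmetry and exact duality. Kallosh [8] observed that simply adding a counterterm violates the NGZ identity, and argued that this forbids divergences. Bossard and Nicolai [9] showed how to restore the identity order by order, see also [10, 11], but compatibility with supersymmetry was left open. Günaydin and Kallosh [12] and Kallosh and Yamada [13] argued that the two symmetries cannot both be kept. We show that they can. The paper has two parts.

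*Part I, Sections 4, 5, 6.* We write the master equation in a form in which duality is manifest, and pass to a minimal model of its BRST algebra. There a superspace integral is a cohomology class supported at the origin of the space of supersymmetry ghosts. Such classes persist in every deformed theory, which makes them unobstructed. The result is Theorem 6.3.

*Part II, Sections 7, 8, 9.* We show that at seven loops, and in all large dimensions, the BRST complex has no cohomology on the complement of that origin. Every counterterm of these dimensions is therefore a superspace integral. The results are Theorems 8.1 and 9.1.

To our knowledge no nontrivial all-order deformation with both symmetries was known. Several tools are borrowed. The variables of Section 4 are those of Ivanov and Zupnik [11] and of [9], extended to antifields. Section 5 adapts standard local BRST theory [14, 15]. Integrating a class that lifts along every deformation is the $T^1$-lifting method of Ran and Kawamata [16], and Movshev and Schwarz [17] used a related argument for maximal super Yang–Mills theory. Expanding about a nonzero supersymmetry ghost is the twisting of Costello and Li [18].

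The obstructions in [12, 13] concern particular implementations: doubled vectors placed in supermultiplets, or a fixed deformed constraint with prescribed transformation rules. Our action has the usual 28 potentials, and the constraint, the transformation rules and their algebra may all be corrected at every order. The disagreement with [7] is discussed in Remark 9.2.

All series are formal. We do not determine whether any divergence actually occurs. In dimensions 17 to 92 we treat only superspace integrals, which leaves out at most a finite-dimensional space of counterterms.

## 2 Outline of the argument

This section is informal and is not used in the proofs.

**Counterterms as cocycles.** After contractible pairs are removed, the duality invariant BRST algebra is generated by on-shell field strengths and by undifferentiated ghosts. These are $\xi$ for translations, $u$ for supersymmetries, and $c$ for Lorentz and $SU(8)$ rotations. The 32 ghosts $u$ commute, so they are coordinates on $\mathbb C^{32}$. A counterterm with density $X$ corresponds to a cocycle $\xi^4X+\cdots$ of ghost number four.

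**Superspace integrals always lift.** Allow delta functions of $u$. Among covariant expressions, $\delta(u)\xi^4f$ has the largest possible ghost number. So it is closed, whatever the differential is. It determines an ordinary cocycle $\Gamma(f)$, the superspace integral of $f$. One can then solve $\partial_gS_g=\Gamma_g(f)$, with the right side computed in the theory $S_g$.

**Hartogs extension.** Whether all counterterms arise in this way is decided by cohomology on $\mathbb C^{32}-0$. Only the square-zero supercharges contribute, and they form finitely many orbits.

**Where $E_7$ enters.** At such a supercharge, the ghosts $c$ and some spin one-half fields combine into the ghosts of a large subalgebra of $\mathfrak e_7$. Kostant's theorem permits cohomology only for weights on a certain sphere. The seven-loop weights lie strictly inside it.

## 3 Preliminaries

**Conventions.** We work over $\mathbb C$. Part I is compatible with complex conjugation, so real counterterms give real actions. *Weight* means mass dimension, and a subscript $w$ denotes the part of weight $w$. *Order* means polynomial degree in the generators of an algebra. Symmetric algebras are graded. We write $G=E_{7(7)}$ and $K=SL_2\times SL_2\times SL_8$, with complex Lie algebras $\mathfrak e$ and $\mathfrak k$.

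**The multiplet.** Let $V\subset\mathbb C[\lambda_1,\lambda_2,\bar\lambda_1,\bar\lambda_2]\otimes\Lambda[\eta_1,\dots,\eta_8]$ be spanned by the monomials with $\deg_\lambda-\deg_{\bar\lambda}+\deg_\eta=4$. The supertranslation algebra $\mathfrak t$ acts by
$$Q^A_\alpha=\lambda_\alpha\,\partial/\partial\eta_A,\qquad \bar Q_{\dot\alpha A}=\bar\lambda_{\dot\alpha}\eta_A,\qquad P_{\alpha\dot\alpha}=\lambda_\alpha\bar\lambda_{\dot\alpha}.$$
Put $\mathfrak g=\mathfrak k\ltimes\mathfrak t$. Let $n_\alpha,\bar n_{\dot\alpha},\nu_A$ count $\lambda_\alpha,\bar\lambda_{\dot\alpha},\eta_A$. The weight is $\mathrm{wt}=\frac12(n_1+n_2+\bar n_1+\bar n_2)$. The weight zero part $V_0$ consists of the 70 scalars, and the positive weight part $V_+$ is a submodule. Set
$$M=\operatorname{Sym}V_+,\qquad \mathcal B'=\mathbb C[u]\otimes\Lambda[\xi]\otimes M,\qquad \mathcal B=\Lambda[c]\otimes\mathcal B'.$$
Here $\xi,u,c$ are dual to the translations, the supercharges and $\mathfrak k$. They have ghost number one and weights $-1,-\frac12,0$. Thus $\mathcal B$ is the space of cochains of $\mathfrak g$ with values in $M$. It is finite-dimensional in each ghost number and weight.

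**Input from supergravity.** The fields are $\Phi=(e,\psi,\chi,\mathcal V)$, of weights $0,\frac12,\frac12,0$, and 28 potentials $A$. Here $\mathcal V\in G$, with $G$ acting on the left and local $SU(8)$ on the right. We use these standard facts [1, 2, 3].

- **(S1)** The action $S_{\rm cl}(\Phi,F)$ has a density of weight 2 and contains $A$ only through $F=dA$. Put $\tilde F=\delta S_{\rm cl}/\delta F$. Then $B_2=(F,\tilde F)$ is a two-form with values in the symplectic representation $\mathbf{56}$. The Hodge star times the complex structure defined by $\mathcal V$ is an involution on such forms, with Lagrangian eigenspaces. Let $T,T'$ be the two components of $B_2$, referred to the frames $e,\mathcal V$. Then $T$ parametrizes $F$, and $T'$ is a $G$-invariant fermion bilinear. The density of $S_{\rm cl}-\frac12\int F\tilde F$ is a $G$-invariant function of $\Phi,T$.
- **(S2)** The gauge symmetries are diffeomorphisms, local supersymmetry, local Lorentz and $SU(8)$ rotations, and $U(1)^{28}$. The variations $R_\Phi$ of $\Phi$ are $G$-invariant functions of $\Phi,T$. Modulo $U(1)^{28}$, the variation of $A$ contains $A$ only through $F$.
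- **(S3)** The linearization at Minkowski space is a sum of the usual free theories, with their complete and irreducible Noether identities. The Killing parameters, other than those of $U(1)^{28}$, form $\mathfrak g$. The gauge invariant linear functions of on-shell jets form $V$, with the action above.

**Lie theory.** Write $\mathfrak e=\mathfrak{sl}_8\oplus\Lambda^4\mathbb C^8$. The roots are $\varepsilon_A-\varepsilon_B$ and $\varepsilon_A+\varepsilon_B+\varepsilon_C+\varepsilon_D$, where $\sum\varepsilon_A=0$ and $\varepsilon_A\cdot\varepsilon_B=\delta_{AB}-\frac18$. The Weyl vector has $|\rho|^2=399/2$, so $|\rho|>14$. To avoid a clash, weights of the Cartan subalgebra of $\mathfrak e$ are called *charges*.

**Lemma 3.1.** *Let $\mathfrak p=\mathfrak l\oplus\mathfrak u\subset\mathfrak e$ be parabolic, with positive roots chosen so that $\mathfrak u^*$ has positive charges. Let $E$ be a finite-dimensional $\mathfrak p$-module with $H(\mathfrak p;E)\neq0$. Then $E$ has a charge $\mu$ such that $|\rho+\mu|=|\rho|$ and $-\mu$ is a charge of $\Lambda\mathfrak u^*$.*

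*Proof.* We may assume $E$ irreducible. Then $H(\mathfrak p;E)=H(\mathfrak l)\otimes(H(\mathfrak u)\otimes E)^{\mathfrak l}$. By Kostant's theorem [19], each constituent of $H(\mathfrak u)$ has an extreme charge $\rho-\tau\rho$ with $\tau$ in the Weyl group. ∎

**Lemma 3.2.** *A subalgebra $\mathfrak s\subset\mathfrak e$ of dimension 105 is isomorphic to $\mathfrak e_6\ltimes\mathbf{27}$. Its modules of dimension less than 27 are trivial. A derivation of $\mathfrak s$ has at most two eigenvalues on $H(\mathfrak s)$, namely zero and its trace on $\mathfrak s^*$.*

*Proof.* A maximal subalgebra is parabolic or reductive [20]. A proper reductive one of dimension at least 105 would have type $B_7$ or $C_7$, which is impossible because $E_7$ has one root length. The only proper parabolic that is large enough is $(\mathfrak e_6\oplus\mathbb C)\ltimes\mathbf{27}$, of dimension 106. A subalgebra of codimension one in it contains $\mathfrak e_6$, and hence the irreducible $\mathbf{27}$.

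The smallest nontrivial $\mathfrak e_6$-module has dimension 27, and $\mathfrak e_6$ generates $\mathfrak s$ as an ideal. Finally $H(\mathfrak s)=H(\mathfrak e_6)\otimes(\Lambda\mathbf{27}^*)^{\mathfrak e_6}$. By Kostant's theorem the invariants are $\Lambda^0\oplus\Lambda^{27}$, because a line meets a sphere at most twice. ∎

**Lemma 3.3.** *Let $\mathfrak a$ be an abelian Lie algebra of dimension $d$ and weight one. Let $X$ be a submodule of a free module, with trivial quotient $X_0$ of weight zero. For $j<d$, all weights of $H^j(\mathfrak a;X^{\otimes n})$ are $\le0$.*

*Proof.* A free module tensored with any module is free, so it has cohomology only in degree $d$. The long exact sequence and induction give $H^j(\mathfrak a;X^{\otimes n})=X_0^{\otimes n}\otimes\Lambda^{j-n}\mathfrak a^*$. ∎

# Part I

In this part superspace integrals are extended to all orders.

## 4 A master equation with manifest duality

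Let $z$ consist of $\Phi$, the ghost fields $\xi,u,c$, and their antifields. The antifield of a field of weight $a$ has weight $2-a$. Adjoin momenta $p$ conjugate to $z$. The antibracket is then a quadratic function $\frac12(p,p)$.

Let $B=B_0+\dots+B_4$, where $B_k$ is a $\mathbf{56}$-valued $k$-form of ghost number $2-k$, with components of weight $k-1$. The pairing $\int\langle\delta B,\delta B\rangle$ is symplectic. On the phase space of all $(z,p,B)$ put
$$\mathcal H=\tfrac12(p,p)+\tfrac12\int\langle B,dB\rangle .$$
This is $G$-invariant, and $\{\mathcal H,\mathcal H\}=0$ by the Jacobi identity and $d^2=0$. We use two systems of Darboux coordinates.

- *Electric coordinates.* The positions are $z,F,B_3,B_4$ and the momenta are $p,\tilde F,B_1,B_0$.
- *Covariant coordinates.* The positions are $q=(z,T,\mathcal V^{-1}B_3,\mathcal V^{-1}B_4)$ and the momenta are $p',T',\mathcal V^{-1}B_1,\mathcal V^{-1}B_0$.

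We normalize $T'$ as a density. The change of the $B$-variables is then a pointwise linear symplectic map that depends on $z$. The momentum $p'$ is $p$ plus the term quadratic in $B$ for which $\int p\,\delta z+\frac12\int\langle B,\delta B\rangle$ keeps its form. In covariant coordinates $G$ acts on $\mathcal V$ alone.

Let $\mathcal A$ be the algebra of $G$-invariant local functions of $q$. It is freely generated by the symmetrized derivatives of $\mathcal V^{-1}\partial\mathcal V$, the jets of $e-1$, and the jets of the other positions. In each ghost number and weight we complete it with respect to order. Let $\mathcal F$ be the Lorentz invariant part of $\mathcal A/\sum\partial_\mu\mathcal A$. The *dimension* of an element of $\mathcal F$ is the weight of its density.

For $W\in\mathcal F$ of ghost number zero and dimension 2, set
$$\mathcal E(W)=\mathcal H(q,\delta W/\delta q).$$
Let $s_W$ be the evolutionary derivation of $\mathcal A$ whose components are the derivatives of $\mathcal H$ by the momenta, evaluated at $\delta W/\delta q$. It has ghost number one and weight zero. We allow $W$ to depend on a formal parameter $g$ of negative weight.

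**Lemma 4.1.** *The derivative of $\mathcal E$ at $W$ is $s_W$. One has $s_W\mathcal E(W)=0$. If $\mathcal E(W)=0$ then $s_W^2=0$.*

*Proof.* Shifting the momenta by $\delta W/\delta q$ is a canonical transformation. After the shift, the constant term of $\mathcal H$ in the momenta is $\mathcal E(W)$, and the linear term is $s_W$. This gives the first claim. The other two are the constant and linear terms of $\{\mathcal H,\mathcal H\}=0$. ∎

**Proposition 4.2 (From $W$ to an action).** *Let $W\in\mathcal F[[g]]$ solve $\mathcal E(W)=0$, and suppose $T$ does not occur in the quadratic part of $W|_{g=0}$. Then $W$ determines a Lorentz invariant solution $S$ of the ordinary master equation, local at each order, with physical fields $\Phi,A$. Its antifield independent part satisfies the NGZ identity.*

*Proof.* On the graph of $\delta W$, the map $T\mapsto F$ is algebraic and invertible to lowest order in $g$ and in the fields. So it has a formal local inverse, and the graph has a generating functional $W^{\rm el}(z,F,B_3,B_4)$ in electric coordinates. Up to sign conventions, the vanishing of $\mathcal H$ reads
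$$\tfrac12(W^{\rm el},W^{\rm el})+\int\langle B_1,dB_2\rangle+\int\langle B_0,dB_3\rangle=0 .$$

Put $F=dA$, and restrict $B_3=A^*$ and $B_4=C^*$ to the magnetic half of $\mathbf{56}$. Let $S=W^{\rm el}+\int A^*dC$, where $C$ is the $U(1)^{28}$ ghost. Now $dB_2=\delta S/\delta A$, which annihilates $dC$. So the last two terms above are the contributions of $(A,A^*)$ and $(C,C^*)$ to $\frac12(S,S)$. Hence $(S,S)=0$.

Since $W$ is $G$-invariant, the moment map $\int p'\,\delta_a\mathcal V$ vanishes on the graph for every $a\in\mathfrak e$. In electric coordinates and at zero antifields, this says
$$\int\frac{\delta S}{\delta\mathcal V}\,\delta_a\mathcal V+\frac12\int\big(\tilde F\,\delta_aF-F\,\delta_a\tilde F\big)=0,\qquad \tilde F=\frac{\delta S}{\delta F}.$$
This is the NGZ identity. ∎

**Proposition 4.3 (The undeformed theory).** *N=8 supergravity arises in this way from a solution $W_0\in\mathcal F$.*

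*Proof.* In covariant coordinates, the graph of $\delta S_{\rm cl}$ is generated by
$$I(\Phi,T)=S_{\rm cl}-\tfrac12\int F\tilde F+\tfrac12\int TT',$$
which is invariant by (S1). The equations of motion $E_\Phi=\delta S_{\rm cl}/\delta\Phi$ and $\mathcal V^{-1}dB_2$ therefore lie in $\mathcal A$.

Each Noether identity holds when $F=dA$. For unconstrained $F$ it thus holds modulo derivatives of $dF$. So the variation of $A$ has a magnetic partner, and together they form a $\mathbf{56}$-valued one-form $R_B$ with
$$\int E_\Phi R_\Phi+\int\langle R_B,dB_2\rangle=0.\tag{1}$$
Write (1) as a linear relation between derivatives of $E_\Phi$ and of $\mathcal V^{-1}dB_2$. Set $\mathcal V=1$ in its coefficients, keeping the generators of $\mathcal A$ fixed. The relation still holds, and now $\mathcal V^{-1}R_B$ is invariant. The change in $R_B$ is a Noether identity among the equations $dB_2=0$ alone, so it does not affect the on-shell transformation of $T$.

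Let $W^{(1)}$ be the term linear in $\Phi^*,B_3$ with coefficients $R_\Phi,R_B$. Give $\Phi^*,B_3$ antifield number one, and give the ghost antifields and $B_4$ antifield number two. By (1), $\mathcal E(I+W^{(1)})$ vanishes in antifield number zero. The part of $s_W$ that lowers antifield number is the Koszul–Tate differential $\delta_{KT}$. It sends $\Phi^*,B_3,B_4$ to $E_\Phi,dB_2,dB_3$, and the ghost antifields to the Noether relations.

By (S3), the linear part of $\delta_{KT}$ is acyclic in positive antifield number. Hence so is $\delta_{KT}$. The same holds on functionals that contain a ghost, because ghost jets form a free $\mathbb C[\partial]$-module.

Suppose now that $\mathcal E(W)$ vanishes below antifield number $k\ge1$. By Lemma 4.1 its component of antifield number $k$ is $\delta_{KT}$-closed. It is removed by adding a term of antifield number $k+1$ to $W$. Induction gives $W_0$. All choices can be made homogeneous and Lorentz invariant. ∎

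**Definition 4.4.** A *counterterm* is an element of $H^0(\mathcal F,s_{W_0})$.

By the acyclicity just used, this is the usual notion [14]: a functional with duality invariant density that is gauge invariant on shell, modulo those that vanish on shell.

## 5 Counterterms are computed by a minimal model

Let $R_m=\mathbb C[g]/g^{m+1}$. In this section $W$ solves $\mathcal E(W)=0$ over $R_m$ and reduces to $W_0$. Let $\delta_{\mathfrak k}$ be the Chevalley–Eilenberg differential of $\mathfrak k$ on $\Lambda[c]\otimes\mathcal B'$. For $x\in\mathfrak k$, let $\iota_x$ be contraction of $c$ with $x$, and let $L_x$ be the natural action.

**Lemma 5.1 (Minimal model).** *There is a differential $s$ on the algebra $\mathcal B\otimes R_m$, and a quasi-isomorphism of algebras $\mathcal A\otimes R_m\to\mathcal B\otimes R_m$, with the following properties.*

1. *Modulo $g$, the map is a filtered quasi-isomorphism for order, and $s$ is the Chevalley–Eilenberg differential of $\mathfrak g$ plus terms of higher order.*
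2. *The derivation $s-\delta_{\mathfrak k}$ commutes with $K$ and maps all generators into $\mathcal B'\otimes R_m$. In particular $[s,\iota_x]=L_x$.*

*A choice made modulo $g^m$ extends modulo $g^{m+1}$.*

*Proof.* The linear part of $s_{W_0}$ is the free BRST differential. By (S3), its cohomology on the generators is $\mathfrak g^*\oplus V_+$. The space $V_0$ is absent because $\mathcal A$ contains only differentiated scalars. Choose representatives $y$, and a complement $v$ to the linear cocycles. Then $y,v,s_Wv$ generate freely. The quotient by $(v,s_Wv)$ is $\mathcal B\otimes R_m$. Filtering by powers of $g$ and by order shows that the quotient map is a quasi-isomorphism with property 1.

For property 2, treat the remaining terms of $s$ in lexicographic order, first by power of $g$ and then by order. Let $\beta$ be the next term, and let $\beta_k$ be its part with the largest number $k$ of factors $c$. Then $k\le2$, since generators have ghost number at most one. Regard $\beta_k$ as a $k$-cochain of $\mathfrak k$ with values in maps from generators to $\mathcal B'$.

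The part of $s^2=0$ with $k+1$ factors $c$ says that $\beta_k$ is a cocycle, because the terms already treated contain no $c$. If $k=1,2$, it is a coboundary by Whitehead's lemmas. Conjugating $s$ by the exponential of a primitive removes $\beta_k$, and changes only terms with smaller $k$ or later terms. If $k=0$, the cocycle condition is equivariance. The step at $g^m$ changes nothing modulo $g^m$. ∎

The module $V$ is free over $\mathbb C[P_{11},P_{22}]$. Lemma 3.3 and the Hochschild–Serre spectral sequence therefore give
$$H^j(\mathfrak g;M)_w=0,\quad\text{hence}\quad H^j(\mathcal B)_w=0,\qquad j\le1,\ w>0.\tag{2}$$

**Lemma 5.2 (Descent).** *For $w>0$, the dimension $w+4$ part of $H^0(\mathcal F\otimes R_m)$ is isomorphic to $H^4(\mathcal B\otimes R_m)_w$, compatibly with reduction in $g$.*

*Let $m=0$, and let $a$ be a cocycle whose terms have at least $n$ factors from $V_+$. Its counterterm has a representative of order at least $n$. Modulo free field equations and total derivatives, the order $n$ part is the coefficient of $\xi^4$ in the $n$-factor part of $a$.*

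*Proof.* Consider the Lorentz invariant part $\mathcal T$ of $\mathcal A\otimes\Lambda[dx]$, with differential $s_W+d$. Give $dx$ degree one, order one and weight $-1$. It maps to $\mathcal F$ by taking top forms, and to the Lorentz invariants in $\mathcal A$ by $dx\mapsto0$. Filtering by powers of $g$ reduces the first claim to the following two observations for $m=0$.

First, apply Lemma 3.3 to the $\partial_\mu$ acting on the generators of $\mathcal A$. It shows that $d$ is exact below the top form degree, in positive weight. So the first map is a quasi-isomorphism there.

Second, filter by order. The first page is the Lorentz invariant part of $\mathcal B\otimes\Lambda[dx]$. Its differential is that of $\mathfrak g$, with $\xi$ replaced by $\xi+dx$. The Lorentz group acts trivially on $H(\mathfrak g;M)$, and hence on $H(\mathcal A)$. The only invariants in $\Lambda[dx]$ are $1$ and $d^4x$. So the kernel of $dx\mapsto0$ has second page $H(\mathfrak g;M)\,d^4x$. By (2) this vanishes in total degrees 4 and 5, which gives the isomorphism.

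The vanishing in degree 5 lets us lift $a$ to a cocycle of $\mathcal T$ of order at least $n+4$. By the vanishing in degree 4, its leading term is cohomologous to that of $a(\xi+dx)$. Now take the coefficient of $d^4x$. ∎

**Lemma 5.3 (Flat connection).** *For $m=0$ there is $\omega\in\mathcal B\otimes\mathfrak e$, of ghost number one and weight zero, with $s\omega+\frac12[\omega,\omega]=0$. Modulo $V_+$, its $\mathfrak{sl}_8$ component is the $\mathfrak{sl}_8$ ghost. Modulo $\xi$, its $\Lambda^4$ components are the $(u\cdot Q)\varphi$, where $\varphi$ runs through a basis of $V_0$ and $u\cdot Q$ is the sum over all 32 supercharges.*

*Proof.* Take the image of $\mathcal V^{-1}s_{W_0}\mathcal V\in\mathcal A\otimes\mathfrak e$. It is flat because $s^2=0$. The stated terms are the gauge variations of $\mathcal V$. By homogeneity, the changes of generators in Lemma 5.1 fix the fields of weight $\frac12$, fix $u$ modulo $\xi$, and fix $c$ modulo $V_+$. ∎

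## 6 Superspace integrals are unobstructed

Let $\check C=\bigotimes_{i=1}^{32}\big(\mathbb C[u_i]\to\mathbb C[u_i^{\pm1}]\big)$. Its only cohomology is the top one,
$$\Delta=\delta(u)\,\mathbb C[u_1^{-1},\dots,u_{32}^{-1}],\qquad \delta(u)=(u_1\cdots u_{32})^{-1}.$$
We count Čech degree as ghost number. Then $\delta(u)$ is $K$-invariant, with ghost number 0 and weight 16. Derivations extend to localizations, so there are chain maps
$$\Delta\otimes_{\mathbb C[u]}\mathcal B\otimes R_m\ \xleftarrow{\ \simeq\ }\ \check C\otimes_{\mathbb C[u]}\mathcal B\otimes R_m\ \longrightarrow\ \mathcal B\otimes R_m.\tag{3}$$
On the left, the common kernel of all $\iota_x$ and $L_x$ is a subcomplex, called *basic*. It equals $(\Delta\otimes\Lambda[\xi]\otimes M)^K\otimes R_m$ and vanishes above ghost number four. Hence $\delta(u)\xi^4f$ is a cocycle for every $f\in M^K$.

**Definition 6.1.** The *superspace integral* $\Gamma_m(f)$ is the image of $\delta(u)\xi^4f$ under (3) and Lemma 5.2. It is a class in $H^0(\mathcal F\otimes R_m)$ of dimension $16+\mathrm{wt}f$. We write $\Gamma=\Gamma_0$.

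The class $\Gamma_m(f)$ reduces to $\Gamma_{m-1}(f)$. The next lemma justifies the name.

**Lemma 6.2.** *If $f\in(\operatorname{Sym}^nV_+)^K$, then $\Gamma(f)$ has a representative of order at least $n$ whose order $n$ part is, on shell, $\pm\int Q^{16}\bar Q^{16}f$.*

*Proof.* Filter (3) by the number of factors from $V_+$. On the associated graded complex, set $c=0$ and take the coefficient of $\xi^4$. This is a chain map to $\mathbb C[u]\otimes M/PM$ with differential $\sum u_iQ_i$, where the 32 supercharges $Q_i$ now anticommute. For one variable, (3) sends $u^{-1}f$ to $\pm Qf$. Apply this 32 times and use Lemma 5.2. ∎

**Theorem 6.3.** *Let $f\in M^K$ be homogeneous in weight, and let $X\in\mathcal F$ represent $\Gamma(f)$. There is $W=W_0+gX+\cdots\in\mathcal F[[g]]$ with $\mathcal E(W)=0$.*

*Proof.* Give $g$ the weight $-14-\mathrm{wt}f$. Suppose $W=W_0+\dots+g^mW_m$ satisfies $\mathcal E(W)=0$ modulo $g^{m+1}$, and $\partial_gW$ represents $\Gamma_{m-1}(f)$. For $m=0$ the second condition is empty.

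Extend the minimal model to $R_m$, and choose a cocycle $X_0+\dots+g^mX_m$ representing $\Gamma_m(f)$. For $m=0$ take $X_0=X$. Modulo $g^m$, this cocycle differs from $\partial_gW$ by a coboundary. Coboundaries lift, so we may assume that the two agree modulo $g^m$. Put
$$W'=W+\frac{g^{m+1}}{m+1}X_m .$$
Then $\partial_gW'$ represents $\Gamma_m(f)$. By Lemma 4.1,
$$\partial_g\mathcal E(W')=s_{W'}\partial_gW'=0\pmod{g^{m+1}}.$$
So $\mathcal E(W')=0$ modulo $g^{m+2}$, and the induction continues. ∎

# Part II

From now on $g=0$. This part determines when every counterterm is a superspace integral.

## 7 The variety of square-zero supercharges

Regard $\mathcal B$ as a complex of sheaves on the space $\mathbb A=\mathbb C^{32}$ of supercharges. Write a point as a pair $(u,\bar u)$ of $2\times8$ matrices. Define
$$\text{degree}=\text{ghost number}+2\cdot\text{weight}.$$
Then $\xi,u,c$ have degrees $-1,0,1$, the space $V_+$ has positive degrees, and $s$ has degree one. In each degree $\mathcal B$ is a finite free module over the functions on $\mathbb A$.

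Let $Y=\{u\bar u^T=0\}$. Up to nilpotents, $s\xi$ is a multiple of $u\bar u^T$. Where a component $s\xi$ is invertible, $s(\xi/s\xi)=1$. So the complex is acyclic off $Y$.

The $K$-orbits $O_{r\bar r}$ in $Y$ are labelled by the ranks $r,\bar r\le2$ of $u,\bar u$. They have representatives
$$\mathcal Q=\sum_{a\le r}\lambda_a\,\partial/\partial\eta_a+\sum_{b\le\bar r}\bar\lambda_b\,\eta_{9-b}.$$
Complete $\mathcal B$ at $\mathcal Q$. Let $Z=\bigoplus Z^j$ be the cohomology of the linear part of $s$ on the generators. The quadratic part of $s$ induces a differential on $\operatorname{Sym}Z$. In particular $\mathfrak s=(Z^1)^*$ is a Lie algebra that acts on each $Z^j$.

Call a monomial in $V$ *protected* if it contains every $\eta_{9-b}$ and none of $\lambda_a,\eta_a,\bar\lambda_b$, for $a\le r$ and $b\le\bar r$.

**Lemma 7.1 (Generators at $\mathcal Q$).**

1. *There is a long exact sequence $\cdots\to H(V_+,\mathcal Q)\to Z\to H(\mathfrak g,\operatorname{ad}\mathcal Q)^*\to\cdots$.*
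2. *A basis of $H(V_+,\mathcal Q)$ consists of the protected monomials of positive weight, and of the $\mathcal Q\varphi$ with $\varphi$ an unprotected scalar monomial.*
3. *The stabilizer $\mathfrak k_{\mathcal Q}$ maps to $\mathfrak s$, and its natural action on $Z$ factors through this map.*
4. *There is a Lie algebra map $\mathfrak s\to\mathfrak e$ whose composite with $\mathfrak k_{\mathcal Q}\to\mathfrak s$ is the projection to $\mathfrak{sl}_8$. Its transpose maps $(\Lambda^4)^*$ onto the span of the classes $\mathcal Q\varphi$.*

*Proof.* For the linear part of $s$, the space $V_+$ is a subcomplex with differential $\mathcal Q$. The quotient is dual to $(\mathfrak g,\operatorname{ad}\mathcal Q)$. This is 1.

On the oscillator space, $\mathcal Q$ is a Koszul differential whose cohomology is spanned by the protected monomials. The sequence $0\to V_+\to V\to V_0\to0$ then gives 2.

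Taking linear parts in $L_x=[s,\iota_x]$ gives 3. The linear part of $\omega$ at $\mathcal Q$ gives 4, by Lemma 5.3. ∎

Let $C_{\mathcal Q}$ be the top local cohomology of $\operatorname{Sym}Z$ along the ideal $(Z^0)$, with the quadratic differential. Concretely, polynomials in a basis $v_i$ of $Z^0$ are replaced by $\delta_Z\,\mathbb C[v_i^{-1}]$, where $\delta_Z=\prod v_i^{-1}$. Let $U,\bar U\subset\mathbb A$ be the open sets where $u$, respectively $\bar u$, has rank two. We write $\mathbb H$ for hypercohomology, with supports as a subscript.

**Lemma 7.2 (From one point to its orbit).** *Let $D=\mathrm{wt}+x$ commute with $\mathcal Q$, where $x\in\mathfrak k$ is diagonal.*

1. *If the eigenspace $D=w$ of $C_{\mathcal Q}$ is acyclic, then $\mathbb H_{O_{r\bar r}}(\mathcal B)_w=0$.*
2. *Let $(r,\bar r)=(2,0)$. Suppose $Z^0=0$ and $D$ is positive on all $\bar Q_{\dot\alpha A}$. If the eigenspace $D=w$ of $\operatorname{Sym}Z$ is acyclic, then $\mathbb H(U,\mathcal B)_w=0$.*

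*Proof.* Let $N\subset K$ be generated by the following subgroups:

- the block unipotent subgroup of $SL_8$, with blocks $(r,8-r-\bar r,\bar r)$, that moves $\mathcal Q$;
- the one-parameter tori of $\nu_1-\nu_4$ if $r>0$, and of $\nu_8-\nu_4$ if $\bar r>0$;
- in each $SL_2$, the whole group, the unipotent subgroup that moves $\mathcal Q$, or the trivial group, according as the rank is 2, 1 or 0.

Consider the chart on which the $r\times r$ minor of $u$ and the $\bar r\times\bar r$ minor of $\bar u$ that are nonzero at $\mathcal Q$ stay nonzero. Gaussian elimination identifies it with $N\times\Sigma$, where $\Sigma$ is an affine subspace through $\mathcal Q$. The orbit meets it in $N\times\{\mathcal Q\}$.

The map $df\mapsto sf$ sends the de Rham algebra $\Omega(N)$ to $\mathcal B(N\times\Sigma)$ and commutes with contractions by $\operatorname{Lie}N$. The Maurer–Cartan form is thus a flat connection. For affine open $N'\subset N$ it follows that
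$$\mathcal B(N'\times\Sigma)=\Omega(N')\otimes\mathcal B_\Sigma,\tag{4}$$
where $\mathcal B_\Sigma$ is the $N$-basic subalgebra. The operator $D$ preserves both factors. On the first it is a Lie derivative, hence null-homotopic. Also $D-\mathrm{wt}=[s,\iota_x]$. So $\mathrm{wt}$ acts as $1\otimes D$ on the cohomology of (4), with or without supports in the orbit.

Local cohomology at $\mathcal Q$ depends only on the completion of $\mathcal B_\Sigma$. By the splitting theorem for $L_\infty$ algebras [21], this completion is $D$-equivariantly the product of a minimal algebra on $Z$ and of contractible pairs. With supports, each pair contributes one class with $D=0$. The class is $\xi/s\xi$ for a pair in degrees $-1,0$, it is $sv/v$ for a pair in degrees $0,1$, and otherwise it is 1.

Filter the minimal factor by order, which is bounded above in each degree. The first nonzero differential is that of $C_{\mathcal Q}$. Under the hypothesis of 1, it follows that $\mathrm{wt}-w$ is invertible on the cohomology of (4) with supports. Finitely many $K$-translates of the chart cover the orbit, and the Čech spectral sequence gives 1.

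In 2, the coordinates on $\Sigma$ are the $\bar u$, on which $D$ is negative. So completion does not change the eigenspaces of $D$. Translates of the chart cover $U$, and their intersections have the form $N'\times\Sigma$. The same argument applies without supports. ∎

## 8 Hartogs extension in the supersymmetry ghosts

**Theorem 8.1.** *If $w=12$ or $w>88$, then $\mathbb H(\mathbb A-0,\mathcal B)_w=0$. Equivalently, (3) induces an isomorphism $H(\Delta\otimes_{\mathbb C[u]}\mathcal B)_w\simeq H(\mathcal B)_w$.*

*Proof.* We have $Y\cap U\cap\bar U=O_{22}$. The nonzero orbits outside $U\cup\bar U$ are $O_{11},O_{10},O_{01}$. By Mayer–Vietoris and the exact sequences for supports, it suffices to treat $U,\bar U$ and these four orbits. The cases $\bar U$ and $O_{01}$ are mirror images of $U$ and $O_{10}$. The remaining cases are the next three lemmas. ∎

**Lemma 8.2 (Rank two).** *If $w\ne0,18$, then $\mathbb H_{O_{22}}(\mathcal B)_w=0$ and $\mathbb H(U,\mathcal B)_w=0$.*

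*Proof.* For ranks $(2,2)$, take $D=\mathrm{wt}+\frac12(\nu_1+\nu_2-\nu_7-\nu_8)$. The orbit is open in $Y$ and has dimension 28. So $H(\mathfrak g,\operatorname{ad}\mathcal Q)$ is the stabilizer, which has dimension 41 and injects into $\mathfrak{sl}_8$. The only protected monomials are six scalars.

Thus $Z=Z^1$ has dimension $41+64=105$, and $\mathfrak s\to\mathfrak e$ is injective by Lemma 7.1. The trace of $D$ on the stabilizer ghosts is $16\cdot\frac12+4\cdot1=12$. Its trace on the $\mathcal Q\varphi$ is 6, since it is traceless on $V_0$ and equals $-1$ on each protected scalar. By Lemma 3.2, its eigenvalues on cohomology are 0 and 18.

For ranks $(2,0)$, take $D=\mathrm{wt}+\frac12(\nu_1+\nu_2)-\frac16\sum_{A\ge3}\nu_A$. This is positive on all $\bar Q$. Sort the generators of Lemma 7.1 under the dotted $SL_2$, which fixes $\mathcal Q$.

- The singlets are 50 stabilizer ghosts and 55 elements $\mathcal Q\varphi$, all of degree one.
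- The doublets are the 12 coordinates $\bar u^{\dot\alpha A}$ with $A\ge3$, and 12 protected monomials $\bar\lambda\eta^5$.
- The triplets are the dotted Lorentz ghosts and $\bar\lambda^2\eta_3\cdots\eta_8$. Both have $D=0$.

All singlets survive in $Z$. They are dual to a subalgebra $\mathfrak s_0\subset\mathfrak s$ of dimension 105 that injects into $\mathfrak e$. By Lemma 3.2, $\mathfrak s_0$ acts trivially on the doublets and triplets in each $Z^j$. But $\mathfrak s_0$ contains $\mathfrak{sl}_6$, which has no invariants among the doublets. So no doublet survives, and $Z^0=0$.

Filtering $\operatorname{Sym}Z$ by the number of triplets leaves $H(\mathfrak s_0)$ tensored with a space on which $D=0$. The trace of $D$ on $\mathfrak s_0^*$ is $(12+15)\cdot\frac23=18$. Now apply Lemmas 3.2 and 7.2. ∎

The two remaining cases share a setup. We choose an operator $D$ and lift the Cartan subalgebra of $\mathfrak{sl}_8$ to $\mathfrak k_{\mathcal Q}$, which assigns charges to the generators. For each value $D\le0$, the generators of Lemma 7.1 will lie in a single degree, so they all survive. Those with $D=0$ have degree one and are dual to a subalgebra $\mathfrak s_0\subset\mathfrak s$.

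Write $C_{\mathcal Q}=\Lambda\mathfrak s_0^*\otimes E$. The space $E$ is spanned by $\delta_Z$ times products of *factors*. A factor is the inverse of a generator of degree zero, or a generator of nonzero degree with $D\ne0$. Each eigenspace $E_w$ of $D$ is finite-dimensional. Filter by order in the generators with $D\ne0$. By Lemma 7.2, it then suffices to prove
$$H(\mathfrak s_0;E_w)=0.$$
Cancellations among generators with $D>0$ only make $E$ smaller. Below, $\varepsilon_I=\sum_{A\in I}\varepsilon_A$.

**Lemma 8.3 (Ranks one and one).** *If $w=12$ or $w>34$, then $\mathbb H_{O_{11}}(\mathcal B)_w=0$.*

*Proof.* Take $D=n_2+\bar n_2$. Lift a diagonal $t\in\mathfrak{sl}_8$ to $\sum t_A\nu_A+t_1(n_1-n_2)-t_8(\bar n_1-\bar n_2)$. Put $\theta=\varepsilon_1-\varepsilon_8$.

The generators with $D=0$ are 50 stabilizer ghosts and 50 elements $\mathcal Q\varphi$. Their charges are zero, seven times, and the roots $\alpha$ with $\alpha\cdot\theta\ge0$. By Lemma 7.1, $\mathfrak s_0$ is therefore the parabolic subalgebra of $\mathfrak e$ defined by $\theta$. There are 32 roots with $\alpha\cdot\theta=1$ and one with $\alpha\cdot\theta=2$, so $\rho\cdot\theta=17$.

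The factors are listed below. The index $A$ and the set $I$ range in $\{2,\dots,7\}$, with $|I|=3-a+b$ and $a+b>0$.

| factor | $D$ | charge |
|---|---|---|
| $\xi^{22}$ | $-2$ | $\theta$ |
| $1/u^2_A$ | $1$ | $-\varepsilon_1-\varepsilon_A$ |
| $1/\bar u^{2A}$ | $1$ | $\varepsilon_8+\varepsilon_A$ |
| two Lorentz ghosts | $1$ | $-2\varepsilon_1$ and $2\varepsilon_8$ |
| $\lambda_2^a\bar\lambda_2^b\eta_8\eta_I$ | $a+b$ | $-a\varepsilon_1+(b+1)\varepsilon_8+\varepsilon_I$ |

Thus $\delta_Z$ has $D=12$ and charge $-6\theta$. Define the reduced charge by adding $\frac12D\theta$. It is zero for $\delta_Z$ and $\xi^{22}$. In rows two and three it has squared length 1 and is orthogonal to $\theta$. In rows four and five it has squared length 2 and product $-1$ with $\theta$.

A monomial in $E_{12}$ has at most two factors besides $\xi^{22}$. Its charge $\mu$ therefore satisfies
$$|\rho+\mu|\le|\rho-6\theta|+2\sqrt2=\sqrt{135/2}+2\sqrt2<12<|\rho|.$$
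In general a charge of $E_w$ has $-\mu\cdot\theta\ge w$, while the charges of $\Lambda\mathfrak u^*$ have product at most 34 with $\theta$. Lemma 3.1 gives both claims. ∎

**Lemma 8.4 (Ranks one and zero).** *If $w=12$ or $w>88$, then $\mathbb H_{O_{10}}(\mathcal B)_w=0$.*

*Proof.* Take $D=n_2+\frac12(\bar n_1+\bar n_2)$, and lift $t$ to $\sum t_A\nu_A+t_1(n_1-n_2)$.

The generators with $D=0$ are the three dotted Lorentz ghosts, 56 further stabilizer ghosts, and 35 elements $\mathcal Q\varphi$. By Lemma 7.1, $\mathfrak s_0$ maps onto the parabolic $\mathfrak p$ defined by $\varepsilon_1$, of dimension 91, and the kernel is $\mathfrak{sl}_2$. So $\mathfrak s_0=\mathfrak{sl}_2\oplus\mathfrak p$. There are 35 roots with $\alpha\cdot\varepsilon_1=\frac12$ and seven with $\alpha\cdot\varepsilon_1=1$, so $\rho\cdot\varepsilon_1=49/4$.

Now $A$ and $I$ range in $\{2,\dots,8\}$, with $|I|=4-a+b$ and $a+b>0$.

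| factor | $D$ | charge $\mu$ | $D+4\mu\cdot\varepsilon_1$ |
|---|---|---|---|
| $\xi^{2\dot\alpha}$ | $-\frac32$ | $\varepsilon_1$ | $2$ |
| $1/u^2_A$ | $1$ | $-\varepsilon_1-\varepsilon_A$ | $-2$ |
| $1/\bar u^{\dot\alpha A}$ | $\frac12$ | $\varepsilon_A$ | $0$ |
| one Lorentz ghost | $1$ | $-2\varepsilon_1$ | $-6$ |
| $\lambda_2^a\bar\lambda^b\eta_I$ | $a+\frac b2$ | $-a\varepsilon_1+\varepsilon_I$ | $-2a-2$ |

Thus $\delta_Z$ has $D=14$ and charge $-8\varepsilon_1$. A monomial in $E_{12}$ must contain both $\xi^{2\dot\alpha}$. In addition it has either one factor with $D=1$, of squared length at most $7/2$, or two factors with $D=\frac12$, each of squared length at most $15/8$. Hence
$$|\rho+\mu|\le|\rho-6\varepsilon_1|+3=\sqrt{84}+3<13<|\rho|.$$
In general the last column gives $w+4\mu\cdot\varepsilon_1\le-14+4$ on $E_w$. If $-\mu$ is a charge of $\Lambda\mathfrak u^*$, then $-\mu\cdot\varepsilon_1\le49/2$, so $w\le88$. Lemma 3.1 gives both claims. ∎

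## 9 The seven-loop counterterm extends to all orders

Say that a counterterm *extends to all orders* if it is the first-order term of a formal deformation of N=8 supergravity with the following properties. The action is Lorentz invariant and local at each order, it has the original physical fields, and it satisfies the master equation and the NGZ identity exactly.

**Theorem 9.1.**

1. *Every superspace integral $\Gamma(f)$, with $f\in M^K$ homogeneous, extends to all orders.*
2. *The space of counterterms of dimension 16 is one-dimensional and is spanned by $\Gamma(1)$. Its leading term is a nonzero multiple of $D^8R^4$. It extends to all orders.*
3. *Every counterterm of dimension greater than 92 is a superspace integral, and so extends to all orders.*

*Proof.* Claim 1 is Theorem 6.3 together with Proposition 4.2.

For 2, the weight 12 part of $\Delta\otimes_{\mathbb C[u]}\mathcal B$ is $\delta(u)\xi^4\Lambda[c]$. It vanishes below ghost number four, and in ghost number four it is spanned by the cocycle $\delta(u)\xi^4$. By Theorem 8.1 and Lemma 5.2, $\Gamma(1)$ is nonzero and spans.

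Choose a representative in $\mathcal B$ of the highest possible order. Its leading term is a nonzero class in some $H^4(\mathfrak g;\operatorname{Sym}^nV_+)_{12}$. By Lemmas 5.2 and A.1, the counterterm has a nonzero $n$-point contact amplitude with $n\ge4$. This amplitude has dimension 16, is invariant under supersymmetry and $K$, and has vanishing soft scalar limits. By [6], every such amplitude has $n=4$ and is a multiple of that of $D^8R^4$.

For 3, let $w>88$. The weight $w$ part of $\Delta\otimes_{\mathbb C[u]}\mathcal B$ is finite-dimensional. Filter it by the ghost number not carried by $c$. The second page is $H(\mathfrak k)\otimes H_{\rm basic}$, and by Theorem 8.1 the limit is $H(\mathcal B)_w$. The lowest nonzero basic cohomology survives, so (2) gives $H^j_{\rm basic}=0$ for $j\le1$. Also $H^1(\mathfrak k)=H^2(\mathfrak k)=0$. Hence $H^4_{\rm basic}$ maps onto $H^4(\mathcal B)_w$, and its elements are the classes of the $\delta(u)\xi^4f$. ∎

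The deformation in 2 changes the four-graviton tree amplitude, so no field redefinition removes it. In 1, the choice $f=\chi^2\bar\chi^2$ gives the eight-loop four-point invariant of [4, 5], by Lemma 6.2. Multiplying this $f$ by symmetric polynomials in the Mandelstam variables gives infinitely many independent deformations.

**Remark 9.2 (The volume of superspace).** The expression $\delta(u)\xi^4$ is the integral form of the Berezinian measure, so $\Gamma(1)$ is the volume of superspace. Bossard, Howe, Stelle and Vanhove [7] argue that the volume vanishes, and obtain the seven-loop invariant from harmonic superspace instead. Theorem 9.1 agrees that the invariant exists, but disagrees about the volume. Their computation uses normal coordinates along complex directions of a flag manifold, and such coordinates exist only locally. We suspect that this is the source of the difference, but we have not redone their computation. No proof above uses [7] or the interpretation of $\Gamma(1)$ as a volume.

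**Remark 9.3 (A numerical check).** The charges of Section 8 reproduce known numbers. Let $\varpi$ be the minuscule fundamental charge, which defines the parabolic of Lemma 3.2. For $\mu=-w\varpi$, the quantity $\frac12(|\rho+\mu|^2-|\rho|^2)$ equals $\frac34w(w-18)$. For $w=4,8,10$ this is $-42,-60,-60$. These are the Laplace eigenvalues of the $R^4$, $D^4R^4$ and $D^6R^4$ couplings, see [6]. The only charge of $E_{10}$ in Lemma 8.3 is $-5\theta$, and it also gives $-60$.

## Appendix A. Leading terms are nonzero amplitudes

An element of $V^{\otimes n}/PV^{\otimes n}$ is a polynomial in $n$ sets of spinor and Grassmann variables, modulo momentum conservation. We use two facts from [22, Section 7]. The four entries of $\sum_i\lambda_i\bar\lambda_i^T$ form a regular sequence for $n\ge3$, and they generate a prime ideal for $n\ge4$. So for $n\ge4$, a nonzero element is a nonzero function of on-shell momenta, that is, a contact amplitude.

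**Lemma A.1.** *The coefficient of $\xi^4$ defines an injection $H^4(\mathfrak g;\operatorname{Sym}^nV_+)_{12}\to V^{\otimes n}/PV^{\otimes n}$. The source is zero for $n\le3$. Elements of the image are $\mathfrak g$-invariant and vanish when $\lambda_i=\bar\lambda_i=0$ for some $i$.*

*Proof.* Write $h^j(X)$ for the Lorentz invariant part of $H^j(\mathfrak t;X)_{12}$. The groups $h^j(V^{\otimes m})$ are computed by a spectral sequence starting from the Lorentz invariants of weight 12 in $\mathbb C[u]\otimes H(P;V^{\otimes m})$. For $m\ge3$, regularity shows that $H(P;V^{\otimes m})$ is $V^{\otimes m}/PV^{\otimes m}$, in ghost number four.

Let $m\le3$, and consider an invariant cochain of ghost number at most four. Let $2a$ be its degree in $\lambda$ minus its number of undotted ghost indices, and define $2b$ similarly. Then $a+b=12$ and $|2a-2b|\le4m+4$, so $a,b>0$. By the invariant theory of $SL_2$, every term contains a product $\langle ij\rangle[kl]$ of spinor brackets.

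- For $m\le1$ there is no such product.
- For $m=2$ it is $\pm\det P$, which is injective on cochains and null-homotopic. So every such cocycle is exact.
- For $m=3$ it lies in the ideal generated by $P$.

Thus $h^j(V^{\otimes m})=0$ for $j\le3$ and all $m$. Moreover $h^4(V^{\otimes m})$ injects into $V^{\otimes m}/PV^{\otimes m}$, and it vanishes for $m\le3$.

The $n$-th tensor power of $V\to V_0$ resolves $V_+^{\otimes n}$ by sums of modules $V^{\otimes m}$. Hence $h^j(V_+^{\otimes n})=0$ for $j\le3$, and $h^4(V_+^{\otimes n})$ injects into $h^4(V^{\otimes n})$. The injection in the lemma now follows from $H(\mathfrak g;X)=H(\mathfrak k)\otimes H(\mathfrak t;X)^{\mathfrak k}$. Invariance is the cocycle condition. The vanishing at $\lambda_i=\bar\lambda_i=0$ holds on all of $V_+^{\otimes n}$. ∎
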